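\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rand}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
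\DeclareMathOperator{\detp}{det^{\prime}}

\title{Card Guessing with Partial Feedback\\ for Arbitrary Weighted Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deck containing at least $m$ copies of each card type is shuffled, and a guesser tries to name the cards one at a time, learning only whether each guess was right. Diaconis, Graham, He, and Spiro showed that this feedback is asymptotically worthless when the shuffle is uniform. We prove that the same is true for every shuffle in which the probability of an ordering is proportional to a product of weights, one for each position and the type placed there. This includes every pattern of forbidden positions.

For all such shuffles, feedback raises the best expected score by a factor of at most $1+O(\sqrt{\log(2m)/m})$, where the implied constant is absolute. The error term is optimal up to the logarithm. For $m=1$ the result says that yes/no feedback gains at most a constant factor against a random perfect matching of any weighted bipartite graph. The proof compares the feedback, one history at a time, with the feedback from independent cards.
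\end{abstract}

\section{Introduction}

Fix positive integers $m_1,\ldots,m_n$, and write $N=\sum m_i$ and $m=\min m_i$. A \emph{deck} is a word $\pi$ of length $N$ over the alphabet $[n]$ in which the card type $i$ occurs $m_i$ times. A random deck $\rand\pi$ is drawn from a known distribution, and a guesser names a type for each position in turn. Her \emph{score} is the number of positions that she names correctly. In the \emph{partial feedback model} she is told after each guess whether it was right, and nothing more. We write $\cP^+$ and $\cP^-$ for the largest and smallest expected scores of a strategy in this model. Without any feedback, the corresponding values are
\[
\cN^+=\sum_{t=1}^N\max_i\Pr[\rand\pi_t=i],\qquad \cN^-=\sum_{t=1}^N\min_i\Pr[\rand\pi_t=i],
\]
and clearly $\cP^-\le\cN^-\le\cN^+\le\cP^+$.

Guessing games measure selection bias in clinical trials \cite{BH}, and they describe what an ordinary subject can achieve in a test for extrasensory perception \cite{D}. In both settings one wants to know how much of a good score can be explained by the feedback alone. Diaconis and Graham \cite{DG} began the study of this question for the uniform shuffle with $m_1=\cdots=m_n=m$. In that case $\cN^\pm=m$, and we write $\cP^\pm_{m,n}$ for $\cP^\pm$. Forty years later, Diaconis, Graham, He, and Spiro \cite{DGHS} proved that $\cP^+_{m,n}=m+O(m^{3/4}\log^{1/4}m)$ when $n$ is large in terms of $m$. The following bounds have been obtained since.

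\begin{thm}[\cite{DGS,Nie,Luo}]\label{thm:old}
If $n\ge 8m$, then $\cP^+_{m,n}\ge m+\sqrt m/40$ and $\cP^-_{m,n}\le m-\sqrt m/40$. If $n\ge1200\sqrt m$, then $\cP^+_{m,n}\le m+500\sqrt m$. If $n\ge m$, then $\cP^-_{m,n}\ge m-3m^{3/4}$. Finally, $\cP^+_{m,n}\le(e-1)m$ for all $m$ and $n$.
\end{thm}

The first statement is due to Diaconis, Graham, and Spiro, the second to Nie, and the last two to Luo. The arguments which limit the guesser in these papers all use the symmetry of the uniform shuffle, usually through the fact that the positions not yet guessed are interchangeable. We show that the phenomenon does not depend on this symmetry.

\begin{defn}
A \emph{weighted shuffle} is a distribution on decks of the form
\[
\Pr[\rand\pi=\pi]\ \propto\ \prod_{t=1}^N w(t,\pi_t),
\]
where the $w(t,i)$ are arbitrary nonnegative numbers which give some deck positive weight.
\end{defn}

Weights in $\{0,1\}$ give the permutations with restricted positions studied by Diaconis, Graham, and Holmes \cite{DGH}. Other choices give the Mallows models for the Hamming, footrule, and Spearman distances. The class also arises from the game itself, since a weighted shuffle conditioned on yes/no feedback is again a weighted shuffle. Throughout, $\log$ is the natural logarithm and
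\[
\ep_m:=\sqrt{\frac{\log(2m)}{m}}<1.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every weighted shuffle of a deck with at least $m$ copies of each type,
\[
\cP^+\le(1+C\ep_m)\,\cN^+\qquad\text{and}\qquad \cP^-\ge\cN^--C\ep_m\,\cN^+.
\]
This remains true if the guesser may visit the positions in an adaptively chosen order.
\end{thm}

Nothing is assumed about the weights, the number of types, or the balance of the deck. By the first part of Theorem~\ref{thm:old}, $\ep_m$ cannot be replaced by $o(m^{-1/2})$ in either bound. Some hypothesis on the distribution is necessary. For instance, take a sorted deck with $m$ copies of each type and add a uniformly random constant modulo $n$ to all the labels. Then $\cN^+=m$, but every wrong guess rules out one value of the constant, so $\cP^+\ge mn-n+1$.

We single out two special cases. In the first, each guess proposes a partner for a new vertex on one fixed side of the graph.

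\begin{cor}\label{cor:matching}
Let a perfect matching of an edge-weighted bipartite graph be chosen with probability proportional to the product of its weights. Then yes/no feedback increases the best expected number of correctly guessed edges by at most an absolute constant factor.
\end{cor}

\begin{cor}\label{cor:uniform}
For all $m$ and $n$ we have $\cP^\pm_{m,n}=m+O(\sqrt{m\log(2m)})$.
\end{cor}

Corollary~\ref{cor:uniform} contains both of the conjectures made in \cite{DGHS}, with no restriction on $n$. For $\cP^-_{m,n}$ it lowers the exponent in Theorem~\ref{thm:old} from $3/4$ to the optimal $1/2+o(1)$. For $\cP^+_{m,n}$ it is weaker than Nie's bound by a factor of $\sqrt{\log (2m)}$ in the range where his bound applies.

Theorem~\ref{thm:main} comes from a statement about the whole distribution of the feedback. Set $w(t,i)$ to zero whenever $\Pr[\rand\pi_t=i]=0$, which does not change the shuffle. One can then rescale the rows and columns of $w$ to get a matrix $a=(a_{ti})$ with row sums $1$ and column sums $m_i$; see Section~\ref{sec:setup}. Let $\Pr_a$ denote the law of a word whose letters are \emph{independent}, with the letter in position $t$ equal to $i$ with probability $a_{ti}$. A \emph{history} $h$ is a complete record of guesses and answers, and $Y(h)$ is its score. We write $H$ for the random history produced by a given strategy.

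\begin{thm}\label{thm:pointwise}
There is an absolute constant $C$ such that for every weighted shuffle, every strategy, and every history $h$,
\[
\Pr[H=h]\le\exp\Big(C\ep_m^2\big(\cN^++Y(h)\big)\Big)\,\Pr_a[H=h].
\]
\end{thm}

Here the logarithm is needed. If the guesser always names type $1$ in the uniform game with $n\ge2$, then for each possible history the ratio of the two probabilities has order $\sqrt m$, while $\ep_m^2(\cN^++Y(h))=2\log(2m)$. Theorem~\ref{thm:pointwise} also gives a significance test that is valid against every strategy.

\begin{cor}\label{cor:tail}
There are absolute constants $c,C>0$ such that for every weighted shuffle, every strategy, and all $C\ep_m\le x\le1$,
\[
\Pr\big[Y(H)\ge(1+x)\cN^+\big]\le e^{-cx^2\cN^+}.
\]
\end{cor}

The proof shows that always guessing a type which maximizes $a_{ti}$ earns $(1-O(\ep_m))\cP^+$ in expectation. Thus for large $m$, a nearly optimal strategy can be found by matrix scaling alone.

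We end the introduction by describing related work. The link between partial feedback and permanents goes back to Chung, Diaconis, Graham, and Mallows \cite{CDGM}. Matrix scaling was used to sample permutations with restricted positions by Alimohammadi, Diaconis, Roghani, and Saberi \cite{ADRS}. Han and Niles-Weed \cite{HN} proved dimension-free comparisons with independence for noisy, nonadaptive observations of a uniformly permuted list; see also Liang and Han \cite{LH}. McCullagh \cite{Mc} gave a determinantal approximation for permanents of doubly stochastic matrices that are comparable to the uniform matrix. The matrices that we meet may be sparse and have no spectral gap.

Our main tool is a distribution on permutations discovered by Niazadeh, Paes Leme, and Schneider \cite{NPS} in their work on Bernoulli factories. Its marginals are exactly the entries of a prescribed doubly stochastic matrix. Most of our effort goes into showing that it is close to the weighted shuffle defined by that matrix.

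\medskip
\textbf{Organization.} Section~\ref{sec:partial} deduces the results above from two inequalities for permanents. Those inequalities are proved in Section~\ref{sec:permanents}, where the central step is the trace estimate in Lemma~\ref{lem:trace}. Section~\ref{sec:concluding} lists some open problems. All implied constants in this paper are absolute.

\section{The Partial Feedback Model}\label{sec:partial}

\subsection{Definitions and Outline}\label{sec:setup}

For nonnegative matrices $A,B$ of the same shape, define
\[
\ka(A)=\sum_u\max_vA_{uv},\qquad d(A,B)=\sum_{u,v}\big(\sqrt{A_{uv}}-\sqrt{B_{uv}}\big)^2,\qquad D(A\|B)=\sum_{u,v}A_{uv}\log\frac{A_{uv}}{B_{uv}},
\]
where terms with $A_{uv}=0$ are omitted from $D$. The function $\ka$ is convex, and $\sqrt d$ is a metric. If $A$ and $B$ are row stochastic, then the usual inequalities between divergences give
\begin{equation}\label{eq:divergences}
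d(A,B)\le D(A\|B)\le\sum_{u,v}\frac{(A_{uv}-B_{uv})^2}{B_{uv}}.
\end{equation}
For row stochastic $A,B$ and any $\ell>0$ we also have
\begin{equation}\label{eq:kappa}
\ka(A)\le2\ka(B)+2d(A,B),\qquad \ka(A)\le e^{\ell+1}\ka(B)+D(A\|B)/\ell.
\end{equation}
The first of these follows from $x\le2y+2(\sqrt x-\sqrt y)^2$. For the second, write $D(A\|B)$ as a sum of the nonnegative terms $x\log(x/y)-x+y$, and note that such a term is at least $\ell x$ when $x>e^{\ell+1}y$.

For a nonnegative $N\times N$ matrix $W$ and a permutation $\sig$ of $[N]$, put $W(\sig)=\prod_uW_{u\sig(u)}$, so that $\per W=\sum_\sig W(\sig)$. If $\per W>0$, let $\mu_W(\sig)=W(\sig)/\per W$. The \emph{marginal matrix} of a distribution $\nu$ on permutations is the doubly stochastic matrix $B$ with $B_{uv}=\nu(\sig(u)=v)$. With $\Ent$ denoting Shannon entropy, Gibbs' inequality states that
\begin{equation}\label{eq:gibbs}
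\log\per W\ge\Ent(\nu)+\sum_{u,v}B_{uv}\log W_{uv},
\end{equation}
with equality for $\nu=\mu_W$. Use the equality case for $W$, and then the inequality with $B$ in place of $W$. This shows that if $B$ is the marginal matrix of $\mu_W$, then
\begin{equation}\label{eq:marginal}
D(B\|W)\le\log\per B-\log\per W.
\end{equation}

We need the following two facts about permanents, whose proofs we defer to Section~\ref{sec:permanents}.

\begin{lem}\label{lem:entropy}
There is an absolute constant $C_0\ge1$ with the following property. If $A$ is doubly stochastic and $W$ is a nonnegative matrix that is positive wherever $A$ is, then
\[
\log\per A\le\log\per W+D(A\|W)+C_0\ka(A).
\]
\end{lem}

\begin{lem}\label{lem:stability}
There is an absolute constant $C_1\ge1$ such that for all doubly stochastic $A,B$ of the same size and all $T\ge1$,
\[
\log\per B-\log\per A\le C_1\Big(T\big(\ka(A)+\ka(B)\big)+e^{-T}d(A,B)\Big).
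\]
\end{lem}

It is essential that $N$ does not appear in these bounds. For comparison, let $A$ be $1/r$ times the biadjacency matrix of an $r$-regular bipartite graph, so that $\ka(A)=N/r$. The bounds of Br\'egman \cite{Br} and Schrijver \cite{Sch} determine $\log\per A$ only to within order $\ka(A)\log r$. An error of that size would make our estimates deteriorate as $n$ grows.

Now fix a weighted shuffle, with $w(t,i)=0$ whenever $\Pr[\rand\pi_t=i]=0$. Number the cards $1,\ldots,N$ and let $i(c)$ be the type of card $c$. The matrix $W_{tc}=w(t,i(c))$ has total support, meaning that each positive entry is used by some permutation of positive weight. Sinkhorn and Knopp \cite{SK} proved that any such matrix can be made doubly stochastic by multiplying its rows and columns by positive numbers, and that the resulting matrix $A$ is unique. By uniqueness, cards of the same type have equal columns in $A$.

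For an $N\times n$ matrix $x$, let $\widehat x$ be the $N\times N$ matrix with $\widehat x_{tc}=x_{t,i(c)}/m_{i(c)}$. The map $x\mapsto\widehat x$ preserves row sums, $d$, and $D$, and it satisfies
\begin{equation}\label{eq:lift}
\ka(\widehat x)\le\ka(x)/m.
\end{equation}
We have $A=\widehat a$, where $a$ is the matrix described in the introduction. Since $\mu_A=\mu_W$, we may take $\rand\pi_t=i(\sig(t))$ with $\sig\sim\mu_A$. Define
\[
V=\ka(a)=\sum_t\max_ia_{ti}.
\]

The plan is as follows. We first show that $V=O(\cN^+)$. We then write the ratio of the two probabilities in Theorem~\ref{thm:pointwise} as a ratio of permanents and bound it with Lemma~\ref{lem:stability}. Finally we transfer the Chernoff bound from independent cards to the real deck. A randomized strategy is a mixture of deterministic ones, so we assume throughout that the strategy is deterministic. It may choose the order of the positions adaptively.

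\subsection{Weak Bound on $V$}

\begin{lem}\label{lem:weak}
We have $V=O(\cN^+)$.
\end{lem}

\begin{proof}
Let $p_{ti}=\Pr[\rand\pi_t=i]$. Then $B=\widehat p$ is the marginal matrix of $\mu_A$, and $\ka(B)\le\ka(p)=\cN^+$. All sums below run over the support of $A$, which contains that of $B$.

We first show that $\ka(A)=O(\ka(B))$. Put $\eta=\frac12e^{-4C_0}$ and $F=(1-\eta)B+\eta A$. By \eqref{eq:marginal} and two applications of Lemma~\ref{lem:entropy},
\[
D(B\|A)\le\log\per B-\log\per A\le D(B\|F)+D(F\|A)+C_0\big(\ka(B)+\ka(F)\big).
\]
Since $\ka(F)\le\ka(B)+\eta\ka(A)$, this rearranges to
\[
\eta\sum_{u,v}(B_{uv}-A_{uv})\log\frac{F_{uv}}{A_{uv}}\le C_0\big(2\ka(B)+\eta\ka(A)\big).
\]
Every term of the sum is nonnegative. If $B_{uv}\le\eta A_{uv}$, then $F_{uv}\le2\eta A_{uv}$, so the term is at least $\frac12A_{uv}\log\frac1{2\eta}=2C_0A_{uv}$. Hence the entries of $A$ with $B_{uv}\le\eta A_{uv}$ have sum at most $\ka(B)/\eta+\ka(A)/2$. The remaining entries contribute at most $\ka(B)/\eta$ to $\ka(A)$, and it follows that $\ka(A)\le4\ka(B)/\eta$.

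Next use \eqref{eq:marginal}, Lemma~\ref{lem:stability} with $T=\log(4C_1)$, and \eqref{eq:divergences}. They give $D(B\|A)\le O(\cN^+)+\frac14D(B\|A)$. Thus $d(a,p)\le D(p\|a)=O(\cN^+)$, and the first inequality of \eqref{eq:kappa} finishes the proof.
\end{proof}

\subsection{The Pointwise Bound}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Fix a history $h$ consistent with the strategy, and let $g_t$ be the guess that it records at position $t$. Let $E_t=\{g_t\}$ if this guess was correct, and $E_t=[n]\setminus\{g_t\}$ otherwise. The event $H=h$ is exactly the event that $\rand\pi_t\in E_t$ for all $t$. Writing $\alpha_t=\sum_{i\in E_t}a_{ti}$, we have $\Pr_a[H=h]=\prod_t\alpha_t$.

We may assume $\Pr[H=h]>0$, so that every $\alpha_t$ is positive. Let $a'$ be the row stochastic matrix whose row $t$ is row $t$ of $a$ conditioned on $E_t$, and let $A'=\widehat{a'}$. Then
\begin{equation}\label{eq:ratio}
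\frac{\Pr[H=h]}{\Pr_a[H=h]}=\frac{\per A'}{\per A}.
\end{equation}

Put $U=2(V+Y(h))$. We claim that $\ka(a')\le U$ and $d(a,a')\le U$. Row $t$ contributes $2-2\sqrt{\alpha_t}\le2(1-\alpha_t)$ to $d(a,a')$. This is at most $2$ after a correct guess, and at most $2\max_ia_{ti}$ after a wrong one. The largest entry in row $t$ of $a'$ is always at most $1$. After a wrong guess it is also at most $2\max_ia_{ti}$, as one sees by treating the cases $a_{tg_t}\le1/2$ and $a_{tg_t}>1/2$ separately. This proves the claim.

The matrix $A'$ need not be doubly stochastic, so we pass to the marginal matrix $B$ of $\mu_{A'}$. By symmetry $B=\widehat b$ for a row stochastic matrix $b$. Write $D=D(B\|A')=D(b\|a')$. From \eqref{eq:divergences}, \eqref{eq:kappa}, and \eqref{eq:lift} we obtain, for any $\ell>0$,
\[
d(A,B)\le2U+2D,\qquad \ka(A)+\ka(B)\le\frac{(1+e^{\ell+1})U+D/\ell}{m}.
\]
Take $T=\log(4C_1m)$ and $\ell=8C_1^2$, noting that $T/m\le4C_1$. By \eqref{eq:marginal} and Lemma~\ref{lem:stability},
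\begin{align*}
\log\frac{\per A'}{\per A}&\le-D+\log\frac{\per B}{\per A}\\
&\le-D+\frac{C_1T(1+e^{\ell+1})}{m}\,U+\frac{C_1T}{m\ell}\,D+\frac{U+D}{2m}.
\end{align*}
The total coefficient of $D$ is at most $-1+\frac12+\frac12=0$, so the right side is at most $O(\ep_m^2U)$. Together with \eqref{eq:ratio}, this shows that
\begin{equation}\label{eq:pointwiseV}
\Pr[H=h]\le e^{\gamma(V+Y(h))}\,\Pr_a[H=h]
\end{equation}
for some $\gamma=O(\ep_m^2)$ with $\gamma\ge0$ that does not depend on $h$. The theorem now follows from Lemma~\ref{lem:weak}.
\end{proof}

\subsection{Bounding the Score}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:tail}]
Write $Y=Y(H)$, and let $M=\sum_ta_{tg_t}$, where $g_t$ is the guess made at position $t$. Then $V^-\le M\le V$, where $V^-=\sum_t\min_ia_{ti}$.

Under $\Pr_a$, a guess of $g_t$ at position $t$ succeeds with conditional probability $a_{tg_t}$ given the past. Since $1+x(e^\theta-1)\le e^{x(e^\theta-1)}$, conditioning one round at a time gives
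\[
\E_a\exp\big(\theta Y-(e^\theta-1)M\big)\le1
\]
for every real $\theta$. Take $\theta=\lam+\gamma$ with $|\lam|\le1$ and apply \eqref{eq:pointwiseV}. For the real deck we get
\[
\E\exp\big(\lam Y-(e^{\lam+\gamma}-1)M\big)\le e^{\gamma V}.
\]
We have $0\le e^{\lam+\gamma}-1-\lam=O(\lam^2+\ep_m^2)$ and $M\le V$, so
\begin{equation}\label{eq:mgf}
\log\E\,e^{\lam(Y-M)}\le O\big((\lam^2+\ep_m^2)V\big).
\end{equation}
Jensen's inequality with $\lam=\pm\ep_m$ and Lemma~\ref{lem:weak} now show that every strategy satisfies
\begin{equation}\label{eq:mean}
|\E Y-\E M|=O(\ep_m\cN^+).
\end{equation}

In particular $\cP^+\le V+O(\ep_m\cN^+)$ and $\cP^-\ge V^--O(\ep_m\cN^+)$. We can also apply \eqref{eq:mean} to the two strategies which ignore the feedback and guess a type that maximizes, or minimizes, $a_{ti}$. These have $M=V$ and $M=V^-$, respectively, so
\begin{equation}\label{eq:VN}
V\le\cN^++O(\ep_m\cN^+),\qquad V^-\ge\cN^--O(\ep_m\cN^+).
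\end{equation}
This proves Theorem~\ref{thm:main}.

For the corollary, combine \eqref{eq:mgf}, \eqref{eq:VN}, and $\lam\ep_m\le\lam^2+\ep_m^2$. For some absolute $C_2\ge1$ and all $0\le\lam\le1$, we find
\[
\log\E\,e^{\lam(Y-\cN^+)}\le C_2(\lam^2+\ep_m^2)\cN^+.
\]
For $3C_2\ep_m\le x\le1$, Markov's inequality with $\lam=x/(2C_2)$ bounds the probability in question by $\exp(-x^2\cN^+/(8C_2))$.
\end{proof}

Corollaries~\ref{cor:matching} and~\ref{cor:uniform} are Theorem~\ref{thm:main} for $m_1=\cdots=m_n=1$ and for constant weights, respectively.

\section{Comparing Permanents}\label{sec:permanents}

\subsection{Definitions and Outline}

In this section we prove Lemmas~\ref{lem:entropy} and~\ref{lem:stability}. We may assume $N\ge2$. Let $\one$ be the all-ones vector, $e_u$ the standard basis vectors, and $J=\one\one^\top/N$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The symbol $\le$ between matrices is entrywise.

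A doubly stochastic matrix has operator norm $1$ and preserves the subspace $\one^\perp$. We write $\detp$ for the determinant of a restriction to $\one^\perp$. For a permutation $\sig$, let $P_\sig$ be the matrix whose row $u$ is $e_{\sig(u)}$. Given a doubly stochastic matrix $A$ with positive entries, define
\[
\tau_A(\sig)=\detp(I-P_\sig^\top A),\qquad Z(A)=\sum_\sig A(\sig)\tau_A(\sig),\qquad L_A=I-A^\top A.
\]
The matrix $L_A$ is positive definite on $\one^\perp$, and we will see in a moment that $\tau_A(\sig)>0$. We can therefore define
\[
\nu_A(\sig)=\frac{A(\sig)\tau_A(\sig)}{Z(A)},\qquad \Phi(A)=\log Z(A)-\log\detp L_A.
\]
By the matrix-tree theorem, $\tau_A(\sig)$ is a weighted count of arborescences, and $\nu_A$ is the distribution introduced in \cite{NPS}.

The proof has three parts. First we show that $\log\tau_A(\sig)$ is typically within $O(\ka(A))$ of $\log\detp L_A$. It follows that $\Phi(A)$ is within $O(\ka(A))$ of $\log\per A$. Second, we use the exact marginals of $\nu_A$ to bound the derivative of $\Phi$. Third, we bound the permanents of the minors of $A$, which handles the entries where $B$ is much larger than $A$. The first two parts both rest on Lemma~\ref{lem:trace}.

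We will repeatedly use one fact from linear algebra. Suppose that a real matrix $M$ has positive definite symmetric part $M_0$. Then $M=M_0^{1/2}(I+\Sigma)M_0^{1/2}$ with $\Sigma$ skew-symmetric. Since $\|(I+\Sigma)^{-1}\|\le1$, we have
\begin{equation}\label{eq:accretive}
|\ip{x}{M^{-1}y}|\le\ip{x}{M_0^{-1}x}^{1/2}\ip{y}{M_0^{-1}y}^{1/2}.
\end{equation}
If the nonzero eigenvalues of $\Sigma$ are $\pm\sqrt{-1}\,\beta_j$, then for real $z$,
\begin{equation}\label{eq:skew}
\det\big(M_0+z(M-M_0)\big)=\det M_0\cdot\prod_j(1+z^2\beta_j^2).
\end{equation}
If $K$ is a positive doubly stochastic matrix, then these formulas apply to $M=I-K$ on $\one^\perp$. In particular $\tau_A(\sig)>0$.

\subsection{The Trace Lemma}

The next lemma bounds the derivative of $\log\detp(I-K)$. No spectral gap is assumed, so the matrix $G$ in its statement may have arbitrarily large norm.

\begin{lem}\label{lem:trace}
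Let $K$ be a positive doubly stochastic matrix and let $G=(I-K+J)^{-1}$. If $\Delta$ has all row and column sums zero and $-K\le\Delta\le K$, then
\[
|\Tr(G\Delta)|\le\Tr K+O(\|K\|_F^2).
\]
\end{lem}

\begin{proof}
Put $q_u=\sum_vK_{uv}^2$ and $Q=\sum_uq_u=\|K\|_F^2$. From $G=I+KG-J=I+GK-J$ we get
\begin{equation}\label{eq:expand}
G=I+K+KGK-2J.
\end{equation}
We have $|\Tr\Delta|\le\Tr K$, $|\Tr(K\Delta)|\le Q$, and $J\Delta=0$. Define the bilinear form $\Omega(x,y)=\ip{x}{KGKy}$. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{u,v}\Delta_{uv}\,\Omega(e_v,e_u)=O(Q).
\end{equation}

\emph{Step 1: a distance on the states.} In this step all operators act on $\one^\perp$. Let $S=(K+K^\top)/2$ and $L=I-S$, and define a seminorm on $\one^\perp$ by
\[
|x|^2=\|L^{-1/2}Kx\|^2+\|L^{-1/2}K^\top x\|^2.
\]
By \eqref{eq:accretive},
\begin{equation}\label{eq:dipole}
|\Omega(x,y)|\le|x|\,|y|\qquad\text{for all }x,y\in\one^\perp.
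\end{equation}
Put $\rho(u,v)=|e_u-e_v|$ and $r_u^2=\sum_vK_{uv}\rho(u,v)^2$. We claim that
\begin{equation}\label{eq:foster}
\sum_ur_u^2\le160Q.
\end{equation}

Since $\sum_{u,v}K_{uv}(e_u-e_v)(e_u-e_v)^\top=2L$, the left side of \eqref{eq:foster} is the sum of $2\|L^{-1/2}ML^{1/2}\|_F^2$ over the two choices $M=K$ and $M=K^\top$. Fix one choice. For every $f\in\one^\perp$,
\[
\|f-M^\top f\|^2\le2\|f\|^2-2\ip{f}{Sf}=2\ip{f}{Lf},
\]
so $\|L^{-1/2}(I-M)\|\le\sqrt2$. As $\|L^{1/2}\|\le\sqrt2$, we conclude that $\|L^{-1/2}ML^{1/2}\|\le3$.

Let $\Pi$ be the spectral projection of $L$ onto its eigenvalues below $1/2$. Its rank is at most $4\|S\|_F^2\le4Q$. Hence
\[
\|\Pi L^{-1/2}ML^{1/2}\|_F^2\le36Q,\qquad \|(I-\Pi)L^{-1/2}ML^{1/2}\|_F^2\le4\|M\|_F^2\le4Q,
\]
and \eqref{eq:foster} follows.

\emph{Step 2: spreading out each state.} We truncate the rows of $K$, much as in the filtering technique of Lin and Vitter \cite{LV}. Let
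\[
N_u=\{v:\ \rho(u,v)\le2r_u\text{ and }K_{uv}\le4q_u\}.
\]
By Markov's inequality, row $u$ of $K$ gives mass at least $1/2$ to $N_u$. Let $\phi_u$ be this row conditioned on $N_u$. Then
\begin{equation}\label{eq:phi}
\|\phi_u\|_\infty\le8q_u,\qquad|\phi_u-e_u|\le2r_u.
\end{equation}
By bilinearity,
\[
\Omega(e_v,e_u)=\Omega(\phi_v-\phi_u,e_u)+\Omega(e_v-\phi_v,e_u-e_v)+\Omega(\phi_u,e_u)+\Omega(e_v-\phi_v,e_v).
\]
The third term depends only on $u$ and the fourth only on $v$. They contribute nothing to \eqref{eq:goal}, because $\Delta$ has zero line sums. Put $R_{uv}=\rho(u,v)+2r_u+2r_v$. By \eqref{eq:dipole} and \eqref{eq:phi}, the second term is at most $R_{uv}^2$ in absolute value. The first term needs another idea, since $e_u\notin\one^\perp$.

\emph{Step 3: an equilibrium measure.} Fix $u,v$ and let $X=N_u\cup N_v$. Let $f(x)$ be the expected time for the Markov chain $K$ started at $x$ to hit $X$, with $f=0$ on $X$. Define
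\[
b=\big(\one-(I-K)f\big)/N.
\]
This vector vanishes outside $X$ and equals $(\one+Kf)/N\ge0$ on $X$. Its entries sum to $1$ because $K$ is doubly stochastic. Thus $b$ is a probability vector supported on $X$. Moreover $NGb=\one-f+Jf$, so $Gb$ is constant on $X$.

The vector $\psi=\phi_v-\phi_u$ is supported on $X$ and lies in $\one^\perp$. Using \eqref{eq:expand}, we get
\[
0=\ip{\psi}{Gb}=\ip{\psi}{b}+\ip{\psi}{Kb}+\Omega(\psi,b).
\]
Both $b$ and $Kb$ are probability vectors, so $|\Omega(\psi,b)|\le2\|\psi\|_\infty\le16(q_u+q_v)$.

Every point of $X$ is within $\rho$-distance $R_{uv}$ of $u$, so $|e_u-b|\le R_{uv}$. Also $|\psi|\le R_{uv}$ by \eqref{eq:phi}. Applying \eqref{eq:dipole} to $\Omega(\psi,e_u-b)$, we conclude that
\[
|\Omega(\phi_v-\phi_u,e_u)|\le16(q_u+q_v)+R_{uv}^2.
\]
Altogether, the left side of \eqref{eq:goal} has absolute value at most
\[
\sum_{u,v}K_{uv}\big(16(q_u+q_v)+2R_{uv}^2\big).
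\]
This is $O(Q)$ by \eqref{eq:foster} and the fact that $K$ is doubly stochastic.
\end{proof}

\subsection{Permutations Weighted by Trees}

In this subsection $A$ is a positive doubly stochastic matrix and $\ka=\ka(A)$. The following result is due to Niazadeh, Paes Leme, and Schneider \cite{NPS}. We include a short proof.

\begin{lem}[\cite{NPS}]\label{lem:nps}
The marginal matrix of $\nu_A$ is $A$.
\end{lem}

\begin{proof}
Let $P$ be a random matrix with independent rows, where row $s$ equals $e_v$ with probability $A_{sv}$. Put $X=P-A$. The rows of $X$ are independent, have mean zero, and lie in $\one^\perp$. Fix $u$, and write $M[x]$ for the matrix $M$ with row $u$ replaced by $x$.

If $P$ is not a permutation matrix, then $\det P=0$. If $P=P_\sig$, then the columns of $X$ also sum to zero. Adding all other rows of $X+J$ to row $u$ turns that row into $\one$, and it follows that
\[
\det X[\one]=\det(X+J)=\det P\cdot\det(I-P^\top A+J)=\det P\cdot\tau_A(\sig).
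\]
Therefore
\[
\sum_{\sig:\,\sig(u)=v}A(\sig)\tau_A(\sig)=A_{uv}\,\E\big[\det P[e_v]\cdot\det X[\one]\big].
\]
It is enough to show that the expectation does not depend on $v$. By linearity, we must show that $\E[\det P[x]\cdot\det X[\one]]=0$ for $x\in\one^\perp$.

Expand $\det P[x]$ multilinearly, writing each row $s\ne u$ as $X_s+A_s$. A term that uses some $A_s$ does not involve $X_s$, while $\det X[\one]$ is linear in $X_s$. Such a term contributes zero. The only other term is $\det X[x]$, and this vanishes because all $N$ of its rows lie in $\one^\perp$.
\end{proof}

\begin{lem}\label{lem:tau}
For every $\sig$ we have $\log\tau_A(\sig)\ge\log\detp L_A-5\ka$. On the other hand,
\[
\E_{\sig\sim\nu_A}\log\tau_A(\sig)\le\log\detp L_A+O(\ka).
\]
\end{lem}

\begin{proof}
Let $K=P_\sig^\top A$ and $S=(K+K^\top)/2$. Then
\begin{equation}\label{eq:Kbounds}
\Tr K\le\ka,\qquad\|K\|_F^2=\|A\|_F^2\le\ka,
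\end{equation}
and
\begin{equation}\label{eq:half}
I-S=\tfrac12L_A+\tfrac12(P_\sig-A)^\top(P_\sig-A)\succeq\tfrac12L_A.
\end{equation}

For the lower bound, let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $S$ on $\one^\perp$. By \eqref{eq:Kbounds} we have $\sum s_j\le\ka$ and $\sum s_j^2\le\ka$, so at most $4\ka$ of them exceed $1/2$. The eigenvalues of $L_A$ on $\one^\perp$ lie in $(0,1]$. Hence \eqref{eq:half} and Weyl's monotonicity theorem give
\[
\sum_{s_j>1/2}\log(1-s_j)\ge\log\detp L_A-4\ka\log2.
\]
For the other eigenvalues we use $\log(1-s)\ge-s-s^2$, which shows that they contribute at least $-2\ka$. Finally, $\tau_A(\sig)\ge\detp(I-S)$ by \eqref{eq:skew}. Since $4\log2+2<5$, the lower bound follows.

For the upper bound, put $K_z=S+z(K-S)$ and
\[
g(z)=\log\detp(I-K_z)-\log\detp(I-S).
\]
For $0\le z\le1/2$, the matrix $K_z$ is a convex combination of $K$ and $K^\top$, so it has trace and squared Frobenius norm at most $\ka$. The matrix $K-S$ has zero line sums, and its entries are bounded in absolute value by those of $S\le2K_z$. Thus Lemma~\ref{lem:trace} gives $g'(z)=O(\ka)$ on this interval, and $g(1/2)=O(\ka)$. By \eqref{eq:skew} and the inequality $\log(1+x)\le4\log(1+x/4)$, we have $g(1)\le4g(1/2)$. We conclude that
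\[
\log\tau_A(\sig)\le\log\detp(I-S)+O(\ka).
\]
Now let $\sig\sim\nu_A$. By Lemma~\ref{lem:nps} we have $\E S=A^\top A$. The result follows because $\log\det$ is concave on positive definite matrices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Replace $A$ and $W$ by $(1-\xi)A+\xi J$ and $(1-\xi)W+\xi J$. Both sides of the desired inequality converge as $\xi\to0$, so we may assume that $A$ and $W$ are positive. The first part of Lemma~\ref{lem:tau} gives
\begin{equation}\label{eq:upper}
\log\per A\le\Phi(A)+5\ka.
\end{equation}
By Lemma~\ref{lem:nps} and the second part of Lemma~\ref{lem:tau},
\[
\Ent(\nu_A)+\sum_{u,v}A_{uv}\log A_{uv}=\log Z(A)-\E_{\nu_A}\log\tau_A\ge\Phi(A)-O(\ka).
\]
Applying \eqref{eq:gibbs} to $\nu_A$, we obtain
\begin{equation}\label{eq:lower}
\log\per W\ge\Phi(A)-D(A\|W)-O(\ka).
\end{equation}
The lemma follows from \eqref{eq:upper} and \eqref{eq:lower}.
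\end{proof}

Taking $W=A$ in \eqref{eq:lower} shows in addition that
\begin{equation}\label{eq:proxy}
\log\per A=\Phi(A)+O(\ka(A)).
\end{equation}
The advantage of $\Phi$ is that its derivative is easy to control. Let $A_s$ be a smooth path of positive doubly stochastic matrices. By Lemma~\ref{lem:nps}, the expectation of $\frac{d}{ds}\log A_s(\sig)$ under $\nu_{A_s}$ is the sum of all entries of $\frac{d}{ds}A_s$, which is zero. Consequently
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\log Z(A_s)=\E_{\sig\sim\nu_{A_s}}\Big[\frac{d}{ds}\log\tau_{A_s}(\sig)\Big].
\end{equation}

\begin{lem}\label{lem:lipschitz}
If $\Delta$ has zero line sums and $-A\le\Delta\le A$, then the derivative of $\Phi(A+s\Delta)$ at $s=0$ is $O(\ka)$.
\end{lem}

\begin{proof}
Fix $\sig$, and apply Lemma~\ref{lem:trace} to the matrix $P_\sig^\top A$ with the perturbation $P_\sig^\top\Delta$. By \eqref{eq:Kbounds}, the derivative of $\log\tau_{A+s\Delta}(\sig)$ at $s=0$ is $O(\ka)$. By \eqref{eq:derivative}, the same is true for $\log Z(A+s\Delta)$.

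For $\log\detp L_{A+s\Delta}$, apply Lemma~\ref{lem:trace} to $A^\top A$ with the perturbation $\frac12(\Delta^\top A+A^\top\Delta)$. Here $\Tr(A^\top A)$ and $\|A^\top A\|_F^2$ are both at most $\|A\|_F^2\le\ka$.
\end{proof}

\subsection{Deleting Rows and Columns}

Lemma~\ref{lem:lipschitz} allows each entry to grow by a bounded factor. A lucky guess can increase an entry by an arbitrarily large factor, and for this we need a different comparison.

\begin{lem}\label{lem:smoothing}
Let $A$ be doubly stochastic, and let $R,R'$ be symmetric, positive definite, and doubly stochastic. Then
\[
\per(R'AR)\le\frac{e^{O(\ka(A))}}{\det R\cdot\det R'}\,\per A.
\]
\end{lem}

\begin{proof}
By continuity we may assume that $A$ is positive. We first prove that
\begin{equation}\label{eq:smoothing}
\Phi(AR)\le\Phi(A)-\log\det R.
\end{equation}
For $0\le s\le1$ put $R_s=I-s(I-R)$ and $\Lambda_s=R_s^{-1}-I$. Both $\Lambda_s$ and its derivative $\dot\Lambda_s=(I-R)R_s^{-2}$ are positive semidefinite. With $K=P_\sig^\top A$ we have
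\[
\tau_{AR_s}(\sig)=\det R_s\cdot\detp(I-K+\Lambda_s).
\]
By \eqref{eq:half}, the symmetric part of $I-K+\Lambda_s$ is at least $\frac12L_A+\Lambda_s$ in the semidefinite order. Write $\dot\Lambda_s$ as a sum of matrices $xx^\top$ and apply \eqref{eq:accretive} to each. With all operators restricted to $\one^\perp$, this gives
\[
\Tr\big(\dot\Lambda_s(I-K+\Lambda_s)^{-1}\big)\le\Tr\big(\dot\Lambda_s(\tfrac12L_A+\Lambda_s)^{-1}\big)=\frac{d}{ds}\log\detp(L_A+2\Lambda_s).
\]
The right side does not depend on $\sig$, so integrating \eqref{eq:derivative} yields
\[
\frac{Z(AR)}{Z(A)}\le\det R\cdot\frac{\detp(L_A+2\Lambda_1)}{\detp L_A}.
\]
On the other hand, $L_{AR}=R(R^{-2}-A^\top A)R=R(L_A+2\Lambda_1+\Lambda_1^2)R$, and hence
\[
\detp L_{AR}\ge(\det R)^2\detp(L_A+2\Lambda_1).
\]
These two inequalities prove \eqref{eq:smoothing}.

Since $\tau_{A^\top}(\sig^{-1})=\tau_A(\sig)$ and $\detp L_{A^\top}=\detp L_A$, the function $\Phi$ is invariant under transposition. Thus \eqref{eq:smoothing} also holds for multiplication on the left, and
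\[
\Phi(R'AR)\le\Phi(A)-\log\det R-\log\det R'.
\]
The function $\ka$ is convex and invariant under permutations of rows and columns, so $\ka(R'AR)\le\ka(A)$. The lemma now follows from \eqref{eq:proxy}.
\end{proof}

For sets $\cI,\cJ\subseteq[N]$ of equal size, let $A(\cI,\cJ)$ be the matrix obtained from $A$ by deleting the rows in $\cI$ and the columns in $\cJ$. The empty matrix has permanent $1$.

\begin{lem}\label{lem:minor}
If $A$ is doubly stochastic and $|\cI|=|\cJ|=j$, then
\[
\per A(\cI,\cJ)\le e^{O(\ka(A)+j)}\per A.
\]
Consequently, if $\Gamma$ is a nonnegative matrix whose entries have sum $\|\Gamma\|_1$, then
\[
\per(A+\Gamma)\le e^{O(\ka(A)+\|\Gamma\|_1)}\per A.
\]
\end{lem}

\begin{proof}
Write $\cI=\{u_1,\ldots,u_j\}$ and $\cJ=\{v_1,\ldots,v_j\}$. Let $\widetilde A$ be the direct sum of $A$ and the $j\times j$ identity matrix, so that $\per\widetilde A=\per A$ and $\ka(\widetilde A)=\ka(A)+j$. Let $R$ act as
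\[
\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix}
\]
on each pair of coordinates $\{v_k,N+k\}$, and as the identity elsewhere. Define $R'$ in the same way using the pairs $\{u_k,N+k\}$. Both matrices have determinant $2^{-j}$.

The matrix $R'\widetilde AR$ contains $A(\cI,\cJ)$ in its original place. Its entries at $(u_k,v_k)$ and $(N+k,N+k)$ are at least $1/16$ and $9/16$, respectively. Hence
\[
\per(R'\widetilde AR)\ge(9/256)^j\per A(\cI,\cJ),
\]
and the first statement follows from Lemma~\ref{lem:smoothing}.

For the second statement, expand $\per(A+\Gamma)$ according to which entries come from $\Gamma$. The total $\Gamma$-weight of all sets of $j$ entries is at most $\|\Gamma\|_1^j/j!$. So for an absolute constant $C$,
\[
\per(A+\Gamma)\le e^{C\ka(A)}\per A\cdot\sum_{j\ge0}\frac{(e^C\|\Gamma\|_1)^j}{j!}=e^{C\ka(A)+e^C\|\Gamma\|_1}\per A.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

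\begin{proof}[Proof of Lemma~\ref{lem:stability}]
The permanent is continuous and positive on doubly stochastic matrices, so we may assume that $A$ and $B$ have positive entries. Put
\[
\ka=\ka(A)+\ka(B),\qquad d=d(A,B),\qquad\eta=e^{-T}<1/2.
\]
Let $A_s=(1-s)A+sB$, and note that $\ka(A_s)\le\ka$. We travel from $B$ to $A$ in three stages.

\emph{From $B$ to $A_{1-\eta}$.} Since $A_{1-\eta}\ge\eta(A+B)$, inequality \eqref{eq:divergences} gives
\[
D(B\|A_{1-\eta})\le\eta\sum_{u,v}\frac{(A_{uv}-B_{uv})^2}{A_{uv}+B_{uv}}\le2\eta d.
\]
By Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:stage1}
\log\per B-\log\per A_{1-\eta}\le O(\ka+\eta d).
\end{equation}

\emph{From $A_{1-\eta}$ to $A_\eta$.} The entries of $B-A$ are bounded in absolute value by those of $A_s/\min(s,1-s)$. By Lemma~\ref{lem:lipschitz}, the derivative of $\Phi(A_s)$ is $O(\ka/\min(s,1-s))$. Integrating over $[\eta,1-\eta]$ and using \eqref{eq:proxy} at both ends, we get
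\begin{equation}\label{eq:stage2}
\log\per A_{1-\eta}-\log\per A_\eta\le O(T\ka).
\end{equation}

\emph{From $A_\eta$ to $A$.} Call an entry \emph{new} if $B_{uv}>4A_{uv}$, and \emph{old} otherwise. Let $\Gamma$ equal $\eta(B-A)$ on the new entries and $0$ on the old ones. A new entry satisfies $B_{uv}\le4(\sqrt{B_{uv}}-\sqrt{A_{uv}})^2$, so $\|\Gamma\|_1\le4\eta d$.

The matrix $A+\Gamma$ agrees with $A_\eta$ on the new entries and with $A$ on the old ones. Using $x\log(x/y)\le(x-y)+(x-y)^2/y$, we find
\[
D(A_\eta\|A+\Gamma)\le\eta\sum_{\text{old}}(B_{uv}-A_{uv})+\eta^2\sum_{\text{old}}\frac{(B_{uv}-A_{uv})^2}{A_{uv}}\le-\|\Gamma\|_1+9\eta^2d.
\]
Here we used that the entries of $B-A$ sum to zero, and that $\sqrt{A_{uv}}+\sqrt{B_{uv}}\le3\sqrt{A_{uv}}$ on old entries. Lemma~\ref{lem:entropy} and Lemma~\ref{lem:minor} now give
\begin{equation}\label{eq:stage3}
\log\per A_\eta\le\log\per(A+\Gamma)+O(\ka+\eta d)\le\log\per A+O(\ka+\eta d).
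\end{equation}
Adding \eqref{eq:stage1}, \eqref{eq:stage2}, and \eqref{eq:stage3} proves the lemma.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We have determined the largest possible relative gain from yes/no feedback, over all weighted shuffles, up to a factor of $O(\sqrt{\log(2m)})$. We were not able to remove this factor. It cannot be removed from Theorem~\ref{thm:pointwise}, because a guesser who searches for a type all the way to the end of the deck makes her last answers very predictable. However, those last answers should carry few points. This suggests the following.

\begin{conj}
Theorem~\ref{thm:main} holds with $m^{-1/2}$ in place of $\ep_m$.
\end{conj}

We made no attempt to optimize the constant in Corollary~\ref{cor:matching}. For the uniform shuffle, the ratio $\cP^+/\cN^+$ never exceeds $e-1$ by Theorem~\ref{thm:old}, but other weights do worse. Take $N\ge3$ distinct cards, and allow position $t$ to hold only card $t$ or card $t+1$ modulo $N$. There are two possible decks, and the first answer reveals which one was dealt. Thus $\cN^+=N/2$ and $\cP^+=N-1/2$.

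\begin{quest}
What is the supremum of $\cP^+/\cN^+$ over all weighted shuffles? Is it equal to $2$?
\end{quest}

Finally, Corollary~\ref{cor:matching} makes sense for any graph with a perfect matching, with the guesser naming a partner for each vertex in turn. Our proof uses bipartiteness throughout, beginning with the scaling and Lemma~\ref{lem:nps}.

\begin{quest}
Does yes/no feedback gain at most a constant factor against a random perfect matching of an arbitrary weighted graph?
\end{quest}

\end{document}
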